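\documentclass[letterpaper]{article}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rk}{\operatorname{rk}}

\title{\bf The Size of Counterexamples in Temporal Fair Division for Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many chores it takes to make fairness over time impossible. The chores arrive in a known order and are assigned irrevocably, and temporal EF1 (TEF1) asks that the allocation be envy-free up to one chore in every round. Teh (2026) showed that, with additive costs, nine chores can rule out every multiplicative approximation of TEF1 for three agents, and $n+O(\log n)$ chores can do so for $n$ agents. He asked for the smallest number of chores that rules out exact TEF1 for three agents, and for the smallest number that rules out every approximation. We prove that both numbers are nine: three agents with at most eight chores always have an exact TEF1 allocation. The proof does not use a computer.

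For $n$ agents, let $\kappa(n)=(1+o(1))\ln n/\ln\ln n$ be the largest integer whose factorial is at most $n$. We show that a TEF1 allocation exists, and can be found in polynomial time, whenever there are at most $n+\kappa(n)$ chores. This determines the number of chores in excess of $n$ in a smallest additive counterexample up to a factor $O(\log\log n)$. The guarantee holds for all monotone costs, and for them it is optimal up to three chores: $n+\kappa(n)+4$ chores can rule out every approximation of TEF1 under supermodular costs, and exact TEF1 under submodular costs.
\end{abstract}

\section{Introduction}

When a team shares out duties over a period of time, its members care about how the burden is distributed on each day as well as at the end. A common benchmark for indivisible items is \emph{envy-freeness up to one item} (EF1) \citep{LiptonEtAl2004,Budish2011}. In its version for chores \citep{AzizEtAl2022}, an agent may envy others only as long as dropping one of her chores would remove the envy. \emph{Temporal EF1} (TEF1) requires this of the cumulative allocation in every round, and $\alpha$-TEF1 relaxes each comparison by a factor $\alpha\ge1$. We work in the informed model \citep{HeEtAl2019,ElkindEtAl2025}, where the planner sees the whole sequence beforehand but can never move a chore once it is assigned.

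For two agents with additive costs, a TEF1 allocation always exists \citep{ElkindEtAl2025}. For three or more agents, \citet{Teh2026} and \citet{Chen2026} recently showed that no finite factor can be guaranteed. Both use nine chores for three agents. For $n$ agents, Chen uses $n-3+9\binom n3$ chores, and Teh needs only $n+O(\log n)$.

Very short sequences cause no difficulty. With $n$ chores, every agent can take one. With $n+1$ chores, we let one agent choose her cheapest among the first $n$, give the other agents one each, and assign the last chore to the agent who chose. The constructions above show that foresight stops being enough soon afterwards, but they do not say when. \citet{Teh2026} poses this question for three agents, for exact and for approximate TEF1. For many agents, his theorem leaves open whether a bounded number of chores beyond the first $n$ could already be too many.

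In this paper, we answer the three-agent question and show that the number of additional chores must grow with $n$, at nearly the rate of the known construction.

\subsection{Our Results}

Let $\nu(n)$ be the least $m$ for which some additive instance with $n$ agents and $m$ chores has no TEF1 allocation. Let $\mu(n)$ be the least $m$ such that, for every $\alpha\ge1$, some such instance has no $\alpha$-TEF1 allocation. Clearly $\nu(n)\le\mu(n)$. We also write
\[
 \kappa(n)=\max\{k: k!\le n\}=(1+o(1))\frac{\ln n}{\ln\ln n}.
\]

\paragraph{Nine chores are necessary for three agents.}
Section~\ref{sec:three} proves that every additive instance with three agents and at most eight chores has a TEF1 allocation. Hence $\nu(3)=\mu(3)=9$. The best guarantee for three agents therefore drops from exact fairness to no finite factor when a single chore is added.

\paragraph{Many agents can absorb many additional chores.}
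Section~\ref{sec:many} gives a polynomial-time algorithm that finds a TEF1 allocation of any $n+\kappa(n)$ chores. Together with Teh's theorem, this places $\nu(n)-n$ and $\mu(n)-n$ between $\kappa(n)$ and $O(\log n)$. We do not close the remaining factor of $O(\log\log n)$ for additive costs. We do show that $\Theta(\log n)$ is the correct order for instances that, like Teh's, use very costly initial chores to set aside all but a constant number of agents.

\paragraph{Beyond additive costs, the threshold is $n+\kappa(n)+O(1)$.}
Our algorithm works for all monotone costs. Section~\ref{sec:monotone} matches it with counterexamples that have only $n+\kappa(n)+4$ chores, which for large $n$ is fewer than the known additive constructions use. For monotone, submodular, and supermodular costs, the size of a smallest counterexample is thus one of four consecutive integers, for every $n\ge3$.

Table~\ref{tab:summary} lists the bounds. The main text describes the arguments, and the appendix contains complete proofs.

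\begin{table}[t]
\caption{The fewest chores that can rule out the stated guarantee. The upper bounds in the first three rows are due to \citet{Teh2026}. An instance in the third row has $n-3$ initial chores, each costing at least as much as all non-initial chores together.}
\label{tab:summary}
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}Xllll@{}}
\toprule
Costs & Guarantee & Lower bound & Upper bound & Ref.\\
\midrule
Additive, $n=3$ & exact, or any factor & $9$ & $9$ & Thm.~\ref{thm:eight}\\
Additive & exact, or any factor & $n+\kappa(n)+1$ & $n+O(\log n)$ & Thm.~\ref{thm:factorial}\\
Additive, three active agents & exact, or any factor & $n+\log_3n-1$ & $n+O(\log n)$ & Prop.~\ref{prop:active}\\
Monotone or supermodular & exact, or any factor & $n+\kappa(n)+1$ & $n+\kappa(n)+4$ & Cor.~\ref{cor:monotone}\\
Submodular & exact & $n+\kappa(n)+1$ & $n+\kappa(n)+4$ & Cor.~\ref{cor:monotone}\\
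\bottomrule
\end{tabularx}
\end{table}

\subsection{Related Work}

\paragraph{Temporal fair division.}
The informed model goes back to \citet{HeEtAl2019}, who proved that TEF1 allocations of goods exist for two agents but may fail to exist for three. \citet{ElkindEtAl2025} extended the study to chores. They and \citet{ChoiLiTeh2026} found classes of preferences that guarantee existence. Our positive results restrict the length of the sequence instead. The closest work to ours is that of \citet{Teh2026}, whose main theorem we state as Theorem~\ref{thm:teh}, and that of \citet{Chen2026}, who also obtained temporal proportionality and maximin share guarantees. For goods, \citet{ManurangsiSuksompong2026} showed that envy-freeness up to $O(n\log^2m)$ goods can be maintained in every round.

\paragraph{Fair division with few items.}
Similar thresholds have been studied for static fairness notions. \citet{FeigeSapirTauber2021} showed that nine goods are necessary and sufficient for three agents to have no maximin share allocation. EFX allocations of chores exist when $m\le n+2$ for monotone costs \citep{ChristoforidisSantorinaios2024} and when $m\le2n$ for additive costs \citep{KobayashiEtAl2023}. A computer-aided proof of \citet{Zhang2026} covers three additive agents with seven or eight chores. These results concern only the final allocation and do not imply ours.

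\paragraph{Techniques.}
The choice in our algorithm between many distinct favorites and one popular favorite is modeled on the proof of the sunflower lemma by \citet{ErdosRado1960}. Restarting from an envy-free allocation is a device from the two-agent algorithms of \citet{HeEtAl2019} and \citet{ElkindEtAl2025}. Our counterexamples borrow from \citet{Teh2026} and \citet{Chen2026} the use of costly initial chores to set agents aside. They also use the known fact that strictly monotone preferences have supermodular representations \citep{ChambersEchenique2009}; we prove the version that we need.

\section{Model and Preliminaries}
\label{sec:model}

Write $[k]=\{1,\dots,k\}$. An instance has a set $N=[n]$ of agents and chores $c_1,\dots,c_m$, which arrive in this order, one per round. Agent $i$ has a cost function $d_i$ on sets of chores with $d_i(\varnothing)=0$. Costs are always \emph{monotone}, meaning that $d_i(S)\le d_i(T)$ for $S\subseteq T$. They are \emph{additive} if $d_i(S)=\sum_{c\in S}d_i(\{c\})$. They are \emph{submodular} if the marginal cost $d_i(S\cup\{c\})-d_i(S)$ of each chore $c\notin S$ is nonincreasing in $S$, and \emph{supermodular} if it is nondecreasing. Additive costs have both properties.

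An allocation assigns each chore to an agent, and $A_i^t$ denotes the set of chores that agent $i$ holds after round $t$. For a partial allocation $A$, her \emph{residual cost} is $R_i(A)=\min_{c\in A_i}d_i(A_i\setminus\{c\})$, or $0$ if $A_i$ is empty.

\begin{definition}[TEF1 and $\alpha$-TEF1]
A partial allocation $A$ is \emph{EF1} if $R_i(A)\le d_i(A_j)$ for all $i\ne j$. For $\alpha\ge1$, an allocation is \emph{$\alpha$-TEF1} if $R_i(A^t)\le\alpha\,d_i(A_j^t)$ for all rounds $t$ and all $i\ne j$. It is \emph{TEF1} if it is $1$-TEF1.
\end{definition}

A \emph{favorite} of an agent in a collection of bundles is a bundle of least cost to her. She is \emph{content} in a partial allocation if her own bundle is a favorite. The next observation underlies all our positive results.

\begin{lemma}\label{lem:content}
Giving a new chore to a content agent preserves EF1, and every other content agent remains content.
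\end{lemma}
\begin{proof}
The recipient envies nobody once the new chore is removed. Each other agent keeps her bundle, and none of the bundles she compares it with becomes cheaper.
\end{proof}

We use one external result.

\begin{theorem}[{\citealp[Theorem~3.1]{Teh2026}}]\label{thm:teh}
There are integers $m_n=n+O(\log n)$ for $n\ge3$, with $m_3=9$, such that for all $\alpha\ge1$ and $m\ge m_n$, some instance with $n$ agents, $m$ chores, and positive additive costs has no $\alpha$-TEF1 allocation.
\end{theorem}

\section{The Exact Threshold for Three Agents}
\label{sec:three}

Our first result shows that the value $m_3=9$ cannot be lowered, even if the aim is only to rule out exact TEF1.

\begin{theorem}\label{thm:eight}
Every instance with three agents, additive costs, and at most eight chores has a TEF1 allocation. Consequently, $\nu(3)=\mu(3)=9$.
\end{theorem}

The second statement follows from the first and Theorem~\ref{thm:teh}. To prove the first, we give the first three chores to distinct agents and then try to give each chore to a content agent. If all agents have the same favorite among the first three chores, the fourth can be added to it before we decide who holds which bundle. If their favorites are distinct, the allocation after three rounds can be made envy-free, and the other five chores can be treated as a new instance.

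The work lies in the remaining case, where two agents favor a chore $a$ and the third favors a chore $b$. The fourth chore can then join either $a$ or $b$, at the price of restricting who may hold the resulting bundle. Two partitions that differ by an exchange of $a$ and $b$ are closely related, since we know in which direction each agent's costs change. We use this to turn an obstruction for one partition into a way to continue with another. A few lemmas about the last three rounds reduce the argument to three cases. Two steps give a chore to an agent who need not be content, using her right to remove an earlier chore. Appendix~\ref{app:three} has the full proof.

\section{Many Agents and Few Additional Chores}
\label{sec:many}

With more agents, the planner has more candidates for each bundle. The following theorem measures how much this helps.

\begin{theorem}\label{thm:factorial}
Every instance with $n$ agents, monotone costs, and at most $n+\kappa(n)$ chores has a TEF1 allocation. One can be found in polynomial time with $O(n^2\kappa(n))$ cost queries.
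\end{theorem}

The algorithm builds the bundles before choosing their holders. It starts with $n$ singleton bundles and keeps a pool of agents who would have been content to receive each later chore in the bundle where it was placed. Suppose that $s$ chores remain. If the pool has $s$ distinct favorites, then $s$ agents can be made content at once, and each takes one chore. Otherwise at least a $1/(s-1)$ fraction of the pool shares a favorite, and the next chore is added to it. The product of these losses explains the factorial in the definition of $\kappa$.

\begin{corollary}\label{cor:additive}
For $n\ge3$, we have $n+\kappa(n)<\nu(n)\le\mu(n)\le n+O(\log n)$.
\end{corollary}

In particular, no version of Theorem~\ref{thm:teh} holds with $m_n=n+O(1)$, or even with $m_n=n+o(\log n/\log\log n)$. For the type of instance used to prove that theorem, the same method gives a matching bound.

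\begin{proposition}\label{prop:active}
Consider an additive instance with $n+k$ chores. Suppose that $n-r$ of the first $n$ chores each cost every agent at least as much as the other $r+k$ chores together, where $r\ge1$. If $n\ge r^{k+1}$, then a TEF1 allocation exists.
\end{proposition}

The instances of \citet{Teh2026} satisfy this hypothesis with $r=3$. A smallest counterexample of that form therefore has $n+\Theta(\log n)$ chores. Appendix~\ref{app:many} proves Theorem~\ref{thm:factorial} and Proposition~\ref{prop:active}.

\section{A Tight Bound for Monotone Costs}
\label{sec:monotone}

Theorem~\ref{thm:factorial} assumes nothing beyond monotonicity. At this level of generality it is almost exact.

\begin{theorem}\label{thm:monotone}
Let $n\ge3$ and $m\ge n+\kappa(n)+4$. For every $\alpha\ge1$, some instance with $n$ agents, $m$ chores, and supermodular costs has no $\alpha$-TEF1 allocation. Moreover, some instance with $n$ agents, $m$ chores, and submodular costs has no TEF1 allocation.
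\end{theorem}

The construction leaves $r=\kappa(n)+2$ agents active. Each of them holds one of the chores $a_1,\dots,a_r$, and no two agents rank these chores in the same way. The next $r$ chores must go to distinct active agents, so the allocation defines an order of service. The costs of the resulting two-chore bundles let an agent compare this order with her whole ranking: she can accept one of the last two chores only if they coincide. Two different agents must accept these chores, which is impossible. In this way $r+2$ additional chores separate $(r-1)!$ agents. The details are in Appendix~\ref{app:monotone}.

\begin{corollary}\label{cor:monotone}
Let $n\ge3$. For each of the classes of monotone, submodular, and supermodular costs, the fewest chores in an instance without a TEF1 allocation lies between $n+\kappa(n)+1$ and $n+\kappa(n)+4$. For monotone and supermodular costs, the same bounds hold for the fewest chores that rule out every finite factor.
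\end{corollary}

\section{Conclusion}

We have determined when temporal fairness first becomes impossible for three agents with additive costs: eight chores can always be allocated exactly fairly, whereas nine can defeat every approximation. For $n$ agents with monotone costs, the threshold is $n+\kappa(n)+O(1)$.

For additive costs and large $n$, it remains open whether the number of additional chores is of order $\log n$, of order $\log n/\log\log n$, or in between. Our results constrain both possible approaches. By Theorem~\ref{thm:monotone}, an asymptotically better existence theorem cannot rely on submodularity or supermodularity alone. By Proposition~\ref{prop:active}, an asymptotically smaller counterexample cannot begin by setting aside all but a constant number of agents. It would also be interesting to know whether $\nu(n)=\mu(n)$ for every $n\ge3$.

\begin{thebibliography}{99}

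\bibitem[Aziz et~al.(2022)]{AzizEtAl2022}
H.~Aziz, I.~Caragiannis, A.~Igarashi, and T.~Walsh.
Fair allocation of indivisible goods and chores.
\emph{Autonomous Agents and Multi-Agent Systems}, 36:3, 2022.

\bibitem[Budish(2011)]{Budish2011}
E.~Budish.
The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes.
\emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

\bibitem[Chambers and Echenique(2009)]{ChambersEchenique2009}
C.~P. Chambers and F.~Echenique.
Supermodularity and preferences.
\emph{Journal of Economic Theory}, 144:1004--1014, 2009.

\bibitem[Chen(2026)]{Chen2026}
T.~Chen.
Temporal fair division: Simultaneous guarantees for goods and chores.
arXiv:2611.23782, 2026.

\bibitem[Choi et~al.(2026)]{ChoiLiTeh2026}
K.-W. Choi, M.~Li, and N.~Teh.
Temporal fair division of indivisible mixed manna: Tractable settings.
arXiv:2608.20033, 2026.

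\bibitem[Christoforidis and Santorinaios(2024)]{ChristoforidisSantorinaios2024}
V.~Christoforidis and C.~Santorinaios.
On the pursuit of EFX for chores: Non-existence and approximations.
In \emph{IJCAI}, 2024.

\bibitem[Elkind et~al.(2025)]{ElkindEtAl2025}
E.~Elkind, A.~Lam, M.~Latifian, T.~Y. Neoh, and N.~Teh.
Temporal fair division of indivisible items.
In \emph{AAMAS}, 2025.

\bibitem[Erd\H{o}s and Rado(1960)]{ErdosRado1960}
P.~Erd\H{o}s and R.~Rado.
Intersection theorems for systems of sets.
\emph{Journal of the London Mathematical Society}, 35:85--90, 1960.

\bibitem[Feige et~al.(2021)]{FeigeSapirTauber2021}
U.~Feige, A.~Sapir, and L.~Tauber.
A tight negative example for MMS fair allocations.
In \emph{WINE}, 2021.

\bibitem[He et~al.(2019)]{HeEtAl2019}
J.~He, A.~D. Procaccia, A.~Psomas, and D.~Zeng.
Achieving a fairer future by changing the past.
In \emph{IJCAI}, 2019.

\bibitem[Kobayashi et~al.(2023)]{KobayashiEtAl2023}
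Y.~Kobayashi, R.~Mahara, and S.~Sakamoto.
EFX allocations for indivisible chores: Matching-based approach.
In \emph{SAGT}, 2023.

\bibitem[Lipton et~al.(2004)]{LiptonEtAl2004}
R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi.
On approximately fair allocations of indivisible goods.
In \emph{EC}, 2004.

\bibitem[Manurangsi and Suksompong(2026)]{ManurangsiSuksompong2026}
P.~Manurangsi and W.~Suksompong.
Two fish with one net: Temporal fair division and reconfiguration.
arXiv:2611.36179, 2026.

\bibitem[Teh(2026)]{Teh2026}
N.~Teh.
Closing gaps in temporal fair division for chores.
arXiv:2611.25892, 2026.

\bibitem[Zhang(2026)]{Zhang2026}
X.~Zhang.
EFX allocations for three agents and seven or eight chores.
arXiv:2609.10585, 2026.

\end{thebibliography}

\clearpage
\appendix

\section{Proof of Theorem~\ref{thm:eight}}
\label{app:three}

Throughout this appendix there are three agents with additive costs. We may assume that there are exactly eight chores, since appending chores only adds requirements. We may also assume that costs are \emph{generic}: they are positive, and no agent gives the same cost to two different sets. Indeed, the cost matrices for which a fixed allocation is TEF1 form a closed set. There are finitely many allocations, so the matrices with some TEF1 allocation form a closed set too, and generic matrices are dense. Favorites are now unique.

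We denote unions by juxtaposition, so that $ax=\{a,x\}$ and $Uu=U\cup\{u\}$. We write $U<_iV$ for $d_i(U)<d_i(V)$. A comma on one side of an inequality means that it holds for each listed set.

A \emph{state} $(U\mid V\mid W)$ gives the bundles $U,V,W$ to agents $1,2,3$, respectively. The chores that have not yet arrived are \emph{pending}. A \emph{move} gives the next pending chore to a content agent. A state is \emph{winning} if all pending chores can be assigned by moves, and \emph{losing} otherwise. We use three simple facts without further reference.
\begin{itemize}
\item A move from a losing state leads to a losing state.
\item A state with $s$ pending chores and at least $s$ content agents is winning, by Lemma~\ref{lem:content}.
\item Suppose that an agent's bundle would be her favorite even after all pending chores except the last were added to it. Then the state is winning, because she can take every pending chore. We say that she \emph{finishes alone}.
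\end{itemize}
A \emph{pair} consists of the two states in which one agent, the \emph{anchor}, holds a bundle $W$ and the other two agents hold bundles $U,V$ in either order. The pair with anchor $3$ is denoted by $[U,V\mid W]$. A pair is losing if both of its states are.

\subsection{The Last Rounds}

\begin{lemma}\label{lem:two}
Consider a losing pair in which the anchor $\ell$ holds $W$ and agents $i,j$ hold $U,V$. Suppose that two chores are pending, and let $u$ be the next one.
\begin{enumerate}
\item[(a)] If $U$ is the favorite of $i$, then $W$ is the favorite of $j$ among $Uu,V,W$.
\item[(b)] The inequalities $U<_iW$ and $V<_jW$ cannot both hold.
\item[(c)] If $W$ is the favorite of $\ell$, then $Wu<_iU,V$ and $Wu<_jU,V$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), consider the favorite of $j$ among $Uu,V,W$. If it is $V$, then $i$ can hold $U$ and take $u$, after which $j$ is content. If it is $Uu$, then $j$ can hold $U$ and finish alone. Neither is possible.

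For (b), suppose that both inequalities hold. The favorite of $i$ is not $W$. It is not $U$ either, by (a), so $V<_iU<_iW$. The favorite of $j$ is $U$ or $V$. By (a) with $i$ and $j$ exchanged, agent $i$ finds $W$ cheaper than one of $U,V$, a contradiction.

For (c), let $\ell$ take $u$. If the favorite of $i$ or $j$ were now $U$ or $V$, she would be content in one of the two resulting states.
\end{proof}

\begin{corollary}\label{cor:states}
Suppose that two chores are pending and that $(X\mid Z\mid Y)$, $(Y\mid X\mid Z)$, and $(Z\mid X\mid Y)$ are losing. Then $X$ is not the favorite of agent $2$, and $Y$ is not the favorite of agent $3$. If $(X\mid Y\mid Z)$ is losing too, then $X$ is not the favorite of agent $1$, and $Z$ is not the favorite of agent $3$.
\end{corollary}
\begin{proof}
In each claim, the named agent is the anchor of a losing pair in which she holds the named bundle, and another agent holds that bundle in a further losing state. If the bundle were the anchor's favorite, that other agent would finish alone by Lemma~\ref{lem:two}(c).
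\end{proof}

\begin{lemma}\label{lem:three}
Suppose that three chores are pending, and let $u,v$ be the next two.
\begin{enumerate}
\item[(a)] Consider a losing state in which $i$ is content with $U$, $j$ is content with $V$, and $\ell$ holds $W$. Then $W<_iUu,Uv$ and $W<_jVu,Vv$. Moreover, $W$ is not the favorite of $\ell$ among $Uu,Vv,W$.
\item[(b)] Consider a losing pair in which the anchor $\ell$ holds her favorite $W$ and agents $i,j$ hold $U,V$. If the favorite of $j$ is not $W$, then $Wu<_iU,V$. In particular, $W$ is the favorite of at least one of $i,j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), agents $i$ and $j$ can take $u$ and $v$, one each, in either order, and nobody is content afterwards. This gives the last claim. If $i$ takes the chore that is cheaper for her, she does not envy $j$, so she must envy $\ell$. Hence $W<_iUu,Uv$, and the same reasoning applies to $j$.

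For (b), say that the favorite of $j$ is $U$. Both $j$ and $\ell$ are content when $j$ holds $U$, so (a) gives $V<_jUu<_jWu$. Thus $U,V<_jWu$. Letting $\ell$ take $u$ produces a losing pair with two pending chores. By Lemma~\ref{lem:two}(b), agent $i$ finds neither $U$ nor $V$ cheaper than $Wu$.
\end{proof}

\begin{lemma}\label{lem:four}
Given any three disjoint bundles and at most four pending chores, some assignment of the bundles to the agents is winning.
\end{lemma}
\begin{proof}
We use induction on the number of pending chores; with none pending there is nothing to prove. If all agents have the same favorite, add the next chore to it and apply the induction hypothesis. Adding the chore is a move whoever holds that bundle. In the other cases we may append chores so that exactly four are pending, keeping costs generic. Call the first three of them $x,y,z$.

If the favorites are distinct, give each agent her favorite. Let the agents take $x,y,z$, one each, with agent $1$ taking her cheapest. She is then content and takes the last chore.

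Otherwise, name the agents and the bundles $a,b,c$ so that agents $1$ and $2$ favor $a$ and agent $3$ favors $b$. Suppose that all six assignments are losing. Then $[ax,c\mid b]$ is losing, and $b$ is still the favorite of agent $3$. By Lemma~\ref{lem:three}(b), we may assume that $b$ is also the favorite of agent $1$ among $ax,b,c$. Two moves now lead to each of
\[
 (ax\mid c\mid by),\qquad (by\mid ax\mid c),\qquad (c\mid ax\mid by),\qquad [ay,c\mid bx],
\]
so all of these are losing. By Corollary~\ref{cor:states}, among $ax,by,c$, agent $2$ does not favor $ax$ and agent $3$ does not favor $by$. Since $a<_2b$, agent $2$ is content in one state of $[ay,c\mid bx]$. Only two chores are pending, so agent $3$ is not content there. Since $b<_3a$, she does not favor $ax$ among $ax,by,c$. She therefore favors $c$.

Let agent $3$ take $z$ in $(by\mid ax\mid c)$. The favorite of agent $2$ among $ax,by,cz$ is not $ax$, as she would be content. It is not $cz$, as she would finish alone from $(ax\mid c\mid by)$. Hence $by<_2ax,cz$. If $b<_2c$, then moves lead through $(ax\mid b\mid c)$ and $(ax\mid by\mid c)$ to $(ax\mid by\mid cz)$. If $c<_2b$, they lead through $(ax\mid c\mid b)$ and $(ax\mid cy\mid b)$ to $(ax\mid cy\mid bz)$. In both final states agent $2$ is content, a contradiction.
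\end{proof}

\subsection{The First Five Rounds}

For the rest of the appendix, suppose that a generic instance with eight chores has no TEF1 allocation. Call a state \emph{reachable} if it and all its earlier prefixes are EF1, and call a pair reachable if both of its states are. By Lemma~\ref{lem:content}, moves preserve reachability, so every reachable state is losing.

Also, no reachable state after round three or later has three content agents. At most five chores would be pending, and they have a TEF1 allocation of their own by Theorem~\ref{thm:factorial}, since $\kappa(3)=2$. (That theorem is proved independently in Appendix~\ref{app:many}.) By additivity, the union of an envy-free allocation and an EF1 allocation is EF1, so we would obtain a TEF1 allocation of all eight chores.

Let $x,y,z,w$ be the chores of rounds four to seven. Every assignment of the first three chores to distinct agents is reachable, so the agents' favorites among these chores are not all distinct. They are not all equal either. Otherwise we could add $x$ to the common favorite, all six assignments of the resulting bundles would be reachable, and one would be winning by Lemma~\ref{lem:four}. We may therefore name the agents, and name the first three chores $a,b,c$ in some order, so that
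\begin{equation}\label{eq:favorites}
 a<_1b,c,\qquad a<_2b,c,\qquad b<_3a,c.
\end{equation}
We use \eqref{eq:favorites} freely when comparing bundles that differ by an exchange of $a$ and $b$, or of $b$ and $c$. After round four, the pairs $[ax,c\mid b]$, $[ax,b\mid c]$, and $[a,c\mid bx]$ are reachable. Agent $3$ favors $b$ among $ax,b,c$.

\begin{lemma}\label{lem:round-four}
At least one of agents $1$ and $2$ also favors $b$ among $ax,b,c$.
\end{lemma}
\begin{proof}
Suppose not. If one of them favors $ax$ and the other favors $c$, then a state of $[ax,c\mid b]$ has three content agents. If both favor $ax$, take a winning assignment of $ax,b,c$ from Lemma~\ref{lem:four}. It has a content agent, so agent $3$ does not hold $ax$, and the state is reachable. Both cases are impossible. Hence $c<_iax,b$ for $i=1,2$, and moves lead to the pairs
\[
 [ax,cy\mid bz],\qquad [ax,cz\mid by],\qquad [ay,c\mid bx].
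\]

Suppose that the cheapest of $x,y,z$ for agent $3$ is $u\in\{y,z\}$, and let $u'$ be the other member of $\{y,z\}$. She is content in $[ax,cu'\mid bu]$, so Lemma~\ref{lem:two}(c) gives $buw<_1ax,cu'$. Then $cuw<_1ax,bu'$, and agent $1$ finishes alone from $(cu\mid ax\mid bu')$. Therefore $x<_3y,z$, and agent $3$ favors $bx$ among $ay,cz,bx$.

Among $ay,c,bx$, each of agents $1$ and $2$ favors $ay$ or $c$. There are three possibilities.
\begin{itemize}
\item Their favorites differ. Give each her favorite and let the holder of $c$ take $z$. Two agents are then content, with two chores pending.
\item Both favor $c$. Then $[ay,cz\mid bx]$ is reachable, and Lemma~\ref{lem:two}(c) gives $bxw<_1ay,cz$. Hence $axw<_1by,cz$, and agent $1$ finishes alone from $(ax\mid cz\mid by)$.
\item Both favor $ay$. Then $[ayz,c\mid bx]$ is reachable. Both agents find $c$ cheaper than $bx$, so Lemma~\ref{lem:two}(b) gives $bx<_iayz$ for $i=1,2$. From $ay<_ic<_iax$ we get $y<_ix$, and thus $ax,cy<_ibx<_iayz<_ibz$ for $i=1,2$. This violates Lemma~\ref{lem:two}(b) for $[ax,cy\mid bz]$.
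\end{itemize}
Each possibility is a contradiction.
\end{proof}

By symmetry, assume from now on that $b<_1ax,c$. Define
\[
 S_1=(ax\mid c\mid by),\qquad S_2=(by\mid ax\mid c),\qquad S_3=(c\mid ax\mid by),\qquad S_4=(ax\mid by\mid c).
\]
The states $S_1,S_2,S_3$ and the pair $[ay,c\mid bx]$ are reachable by moves. What else is reachable depends on which of the four sets $b,y,c,ax$ is cheapest for agent $2$.
\begin{itemize}
\item If it is $b$ or $y$, we call her \emph{flexible}. Then $S_4$ is reachable: after she receives $y$ in $(ax\mid b\mid c)$, her residual cost is below her costs for $ax$ and $c$.
\item If it is $c$, she has \emph{type $c$}. Moves lead from $(ax\mid c\mid b)$ to $(ax\mid cy\mid bz)$.
\item If it is $ax$, she has \emph{type $ax$}. Moves lead from $(b\mid ax\mid c)$ and $(c\mid ax\mid b)$ to the two states $(bz\mid axy\mid c)$ and $(c\mid axy\mid bz)$, which form a pair with anchor $2$.
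\end{itemize}
Let $f_i$ be the favorite of agent $i$ among $ax,by,c$. Type $c$ implies $f_2=c$, and type $ax$ implies $f_2=ax$. In particular, agent $2$ is flexible if $f_2=by$.

\begin{lemma}\label{lem:small-z}
The following hold.
\begin{enumerate}
\item[(a)] If agent $2$ has type $ax$ and $axz<_1by$, then $by<_3c$.
\item[(b)] If $\{i,j\}=\{1,2\}$ and $axz<_iby,c$, then $by<_jc$ and $axzw<_3by<_3c$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), $b<_1ax$ gives $bz<_1axz<_1by<_1axy$. Lemma~\ref{lem:two}(b), applied to the pair listed for type $ax$, yields $axy<_3c$. Since $b<_3a$, we obtain $by<_3c$.

For (b), agent $i$ can take $z$ and $w$ in any of $S_1,\dots,S_4$ in which she holds $ax$. Consider the favorite of $j$ among $axzw,by,c$. It is not $axzw$, or she would finish alone from $S_1$ or $S_2$. It is not $c$, or $S_1$ or $S_3$ would be winning. So it is $by$, which proves $by<_jc$ and shows that the state in which $i$ holds $ax$ and $j$ holds $by$ is winning. This state cannot be $S_2$. Hence $i=1$, the state is $S_4$, and agent $2$ is not flexible. As $by<_2c$, she has type $ax$, and (a) gives $by<_3c$. Finally, agent $3$ is not content after agent $1$ takes $z$ and $w$ in $S_1$, so $axzw<_3by$.
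\end{proof}

\subsection{Completing the Proof}

We derive a contradiction for each value of $f_3$. Throughout, $\{i,j\}=\{1,2\}$.

\paragraph{Case 1: $f_3=ax$.}
Agent $3$ is content in $[ay,c\mid bx]$. Lemma~\ref{lem:three}(b) leaves two subcases.

\emph{Case 1a: agents $1$ and $2$ both favor $bx$ among $ay,c,bx$.}
Then $f_1=f_2=ax$, so the holder of $ax$ can take $z$ in each of $S_1,\dots,S_4$. Apply Corollary~\ref{cor:states} with $(X,Y,Z)=(axz,by,c)$. Agent $2$ does not favor $axz$ among these bundles, so she is content in one state of the reachable pair $[ay,c\mid bxz]$. Agent $3$ is therefore not content in that pair, and hence does not favor $axz$ among $axz,by,c$. By the corollary she does not favor $by$, so she favors $c$. The second part of the corollary shows that agent $2$ is not flexible, so she has type $ax$.

Let agent $3$ take $w$ in $(by\mid axz\mid c)$. The favorite of agent $1$ among $axz,by,cw$ is not $by$, as she would be content. It is not $cw$, as she would finish alone from $(c\mid axz\mid by)$. Thus $axz<_1by$. Since $c<_3by$, this contradicts Lemma~\ref{lem:small-z}(a).

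\emph{Case 1b: among $ay,c,bx$, agent $j$ does not favor $bx$, and $bxz<_iay,c$.}
Then $axz<_iby,c$, so Lemma~\ref{lem:small-z}(b) gives $by<_jc$ and $axzw<_3c$. The first inequality shows that $j$ favors $ay$ among $ay,c,bx$. Agents $j$ and $3$ are thus both content in one state of $[ay,c\mid bx]$, and Lemma~\ref{lem:three}(a) gives $c<_3bxz$. But $bxz<_3axzw<_3c$, a contradiction.

\paragraph{Case 2: $f_3=by$.}
Agent $3$ is content in the pair $S_1,S_3$. Again Lemma~\ref{lem:three}(b) leaves two subcases.

\emph{Case 2a: $f_1=f_2=by$.}
Agent $2$ is flexible, and the holder of $by$ can take $z$ in each of $S_1,\dots,S_4$. By Corollary~\ref{cor:states}, agent $1$ does not favor $ax$ among $ax,byz,c$. Let $U$ be her favorite and let $V$ be the other member of $\{byz,c\}$. The pair $[U,ax\mid V]$ is reachable, so Lemma~\ref{lem:two}(a) gives $V<_2ax$. Since also $U<_1ax$, one of agents $1$ and $2$ finds $ayz$ cheaper than $bx$, and the other finds $c$ cheaper than $bx$. Both agents favor $ay$ among $ay,c,bx$, so $[ayz,c\mid bx]$ is reachable. This contradicts Lemma~\ref{lem:two}(b).

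\emph{Case 2b: $f_j\ne by$ and $byz<_iax,c$.}
The state in which $i$ holds $by$ and $j$ holds $ax$ is reachable, because agent $2$ is flexible if $i=2$. If $f_j=ax$, both $i$ and $j$ are content there, and Lemma~\ref{lem:three}(a) gives $c<_ibyz$, which is false. Hence $f_j=c$, and so $c<_jbx$.

We have $ayz<_ibx,c$, so agent $i$ can take $z$ and $w$ in the state of $[ay,c\mid bx]$ in which she holds $ay$. The favorite of $j$ among $ayzw,c,bx$ is $c$ or $ayzw$. In the first case she is now content. In the second she finishes alone from the other state of the pair. Both are contradictions.

\paragraph{Case 3: $f_3=c$.}
We first restrict $f_1$ and $f_2$ using Lemma~\ref{lem:three}(b). If $f_2=ax$, then the pair $S_2,S_3$, whose anchor is agent $2$, gives $axz<_1by,c$. Lemma~\ref{lem:small-z}(b) then gives $by<_3c$, which is false. So $f_2\ne ax$. If $f_1=ax$ and agent $2$ is flexible, then the pair $S_1,S_4$, whose anchor is agent $1$, gives $f_2=ax$, which we have just excluded. If $f_1=f_2=by$, then agent $2$ is flexible, and the lemma fails for the pair $S_2,S_4$, whose anchor is agent $3$. Three subcases remain.

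\emph{Case 3a: $f_1=ax$ and agent $2$ has type $c$.}
Agents $1$ and $2$ are content in $S_1$. Lemma~\ref{lem:three}(a), together with $ax<_1c$, gives
\begin{equation}\label{eq:3a}
 by<_1axw,cz\qquad\text{and}\qquad by<_2cz.
\end{equation}
Agent $3$ can take $z$ in $S_2$, which leads to $(by\mid ax\mid cz)$. If agent $2$ were content there, she could take $w$, and agent $1$ would be content by \eqref{eq:3a}. Hence $by<_2ax,cz$. As $c<_2b$, agent $2$ is content in the reachable state $(ax\mid cy\mid bz)$. We show that agent $3$ is content there too, which is a contradiction.

Since $c<_2y,b$, agent $2$ can take $z$ in $(ay\mid c\mid bx)$. If agent $3$ were content in $(ay\mid cz\mid bx)$, she could take $w$, and agent $1$ would be content by \eqref{eq:3a}. So agent $3$ does not favor $ax$ among $ax,by,cz$. She does not favor $by$ either: the state $(ax\mid cz\mid by)$ is reached from $S_1$, and agent $1$ is already content in it. Thus $cz<_3ax,by$, which implies $bz<_3ax,cy$, as required.

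\emph{Case 3b: $f_i=by$ and $f_j=c$.}
Let $T$ be the state in which $i,j,3$ hold $by,ax,c$, respectively, and let $T'$ be the state in which they hold $ay,c,bx$. Both are reachable, since agent $2$ is flexible if $i=2$. Agent $i$ is content in both, and agent $3$ is content in $T$. Lemma~\ref{lem:three}(a) applied to $T$ gives
\begin{equation}\label{eq:3b}
 ax<_3cz,cw,
\end{equation}
and shows that $byz<_jax$ or $cw<_jax$. As $c<_jby$, it follows that $cz<_jax$ or $cw<_jax$.

If $c<_jay$, then $j$ is content in $T'$, and Lemma~\ref{lem:three}(a) gives $ax<_jbx<_jcz,cw$, contrary to the last sentence. Hence $ay<_jc<_jax$. This shows that agent $2$ is flexible also when $j=2$. Lemma~\ref{lem:three}(b) for the pair $S_2,S_4$ now gives $cz<_jax,by$. So $j$ can take $z$ and $w$ in whichever of $S_1,S_3$ gives her $c$. Afterwards agent $3$, who holds $by$, is not content. In view of \eqref{eq:3b}, this means that $ax<_3by$.

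Suppose that $ayz<_jc$, and give $z$ to agent $j$ in $T$. This preserves EF1, since removing $x$ leaves her with $az<_jc<_jby$. Agents $i$ and $3$ are still content, with two chores pending, which is impossible. Therefore $c<_jayz$. In $T'$, agent $i$ can now take $z$ and agent $j$ can take $w$. Agent $3$ is then content, because $bx<_3ax<_3cw$ and $bx<_3ax<_3by<_3ayz$. This is a contradiction.

\emph{Case 3c: $f_1=f_2=c$.}
The holder of $c$ can take $z$ in each of $S_1,\dots,S_4$. By Corollary~\ref{cor:states}, among $ax,by,cz$, agent $2$ does not favor $ax$ and agent $3$ does not favor $by$.

Suppose that agent $3$ favors $cz$. By the corollary, agent $2$ is not flexible, so she has type $c$. Let agent $3$ take $w$ in $(by\mid ax\mid cz)$. The favorite of agent $2$ among $ax,by,czw$ is not $ax$, as she would be content. It is not $czw$, as she would finish alone from $(ax\mid cz\mid by)$. Hence $by<_2ax,czw$, and so $cy<_2ax,bzw$. Agent $3$ is content in the reachable state $(ax\mid cy\mid bz)$, since $cz<_3ax,by$. After she takes $w$, agent $2$ is content, a contradiction.

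So agent $3$ favors $ax$ among $ax,by,cz$, and thus favors $bx$ among $ay,cz,bx$. Agents $1$ and $2$ both find $c$ cheaper than $bx$, so each of them favors $ay$ or $c$ among $ay,c,bx$.
\begin{itemize}
\item If their favorites differ, give each her favorite and let the holder of $c$ take $z$. Two agents are then content, with two chores pending.
\item If both favor $c$, then $[ay,cz\mid bx]$ is reachable. Agent $2$ does not favor $ax$ among $ax,by,cz$, so she is content in one state of this pair, along with agent $3$.
\item If both favor $ay$, then $[ayz,c\mid bx]$ is reachable, and Lemma~\ref{lem:two}(b) gives $ax<_ibx<_iayz<_icz$ for $i=1,2$. Agent $2$ therefore favors $by$ among $ax,by,cz$. She is flexible because $y<_2c<_2ax$, so $[ax,by\mid cz]$ is reachable. The inequalities $ax<_1cz$ and $by<_2cz$ violate Lemma~\ref{lem:two}(b).
\end{itemize}
Every case is contradictory, which proves Theorem~\ref{thm:eight}.\qed

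\section{Omitted Proofs from Section~\ref{sec:many}}
\label{app:many}

Both proofs start from $n$ unassigned bundles, each containing one of the first $n$ chores, and add later chores to these bundles in arrival order. We call an agent \emph{compatible} with the construction so far if each later chore was added to a bundle that was one of her favorites at that moment. Suppose that we assign the bundles to distinct agents so that every bundle with more than one chore goes to a compatible agent. Then each chore after the first $n$ goes to an agent who is content when it arrives. By Lemma~\ref{lem:content}, all prefixes are EF1.

\begin{proof}[Proof of Theorem~\ref{thm:factorial}]
The case $m\le n$ is trivial, so let $m=n+k$ with $k\ge1$ and $k!\le n$. After placing $t\le k-1$ of the last $k$ chores, we maintain a pool $P_t$ of compatible agents with
\[
 |P_t|\ge k\,(k-t-1)!.
\]
Initially we take $P_0=N$. At step $t$, each agent in $P_t$ names one of her favorite bundles.

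Suppose that at least $k-t$ distinct bundles are named. Choose $k-t$ agents of $P_t$ who name distinct bundles, and give each of them the bundle that she named. At most $t$ other bundles contain more than one chore. Since $|P_t|\ge k$, we can give these to other agents of $P_t$. The remaining bundles are singletons and go to the remaining agents. All prefixes through round $n+t$ are EF1, and the $k-t$ chosen agents are content after that round. Give the last $k-t$ chores to these agents, one each. By Lemma~\ref{lem:content}, the allocation is TEF1.

Otherwise, between $1$ and $k-t-1$ bundles are named, so $t\le k-2$. Add the next chore to a bundle that is named most often, and let $P_{t+1}$ consist of the agents who named it. They are compatible, and
\[
 |P_{t+1}|\ge\frac{|P_t|}{k-t-1}\ge k\,(k-t-2)!.
\]
The first alternative therefore occurs at step $k-1$ at the latest. There are at most $k$ steps, and each needs at most $n^2$ cost queries.
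\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:active}]
We add chores only to the $r$ bundles that do not contain one of the $n-r$ costly chores. By the hypothesis, every agent always has a favorite among these $r$ bundles. Start with the pool $N$. For each of the last $k$ chores, let every agent in the pool name such a favorite, add the chore to a bundle named most often, and keep the agents who named it. At the end, at least $n/r^k\ge r$ compatible agents remain. Give the $r$ bundles to $r$ of them, and give the costly singletons to the other agents.
\end{proof}

\section{Proof of Theorem~\ref{thm:monotone}}
\label{app:monotone}

For $n=3$, we have $n+\kappa(n)+4=9$, and both claims follow from Theorem~\ref{thm:teh}. Let $n\ge4$ and put $r=\kappa(n)+2$. By the definition of $\kappa$, we have $n<(r-1)!$. Also $r\le n$: for $n\in\{4,5\}$ we have $r=4$, and for $n\ge6$ we have $\kappa(n)\ge3$ and hence $r\le\kappa(n)!\le n$.

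\subsection{The Construction}

Give each agent $i$ a permutation $\sigma_i$ of $[r]$ with $\sigma_i(1)=1$, so that different agents have different permutations. The chores arrive in the following order and have the following weights.
\[
\begin{array}{l|cccc}
\text{chores} & n-r\text{ blocking chores} & a_1,\dots,a_r & x_1,\dots,x_r & y_1,y_2\\ \hline
\text{weight of each} & 1000 & 10 & 100 & 1000
\end{array}
\]
There are $n+r+2=n+\kappa(n)+4$ chores so far. If $m$ is larger, append further chores of weight $10$. Let $\omega(S)$ be the total weight of $S$, and set $d_i(S)=\omega(S)+\phi_i(S)$, where
\[
 \phi_i(\{a_j\})=\frac{\sigma_i(j)}{r},\qquad
 \phi_i(\{a_j,x_p\})=
 \begin{cases}
 0&\text{if }p<\sigma_i(j),\\
 1/2&\text{if }j=p=1,\\
 1&\text{otherwise,}
 \end{cases}
\]
and $\phi_i(S)=0$ for all other sets. Since $0\le\phi_i\le1$ and every weight is at least $10$, each $d_i$ is strictly increasing under inclusion.

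\subsection{No TEF1 Allocation Exists}

Suppose that this instance has a TEF1 allocation. The first $n$ chores have distinct recipients, since an agent with two of them would have positive residual cost while some bundle is empty. Let $h_j$ be the agent who receives $a_j$.

\paragraph{The order of service.}
The chores $x_1,\dots,x_r$ go to distinct agents among $h_1,\dots,h_r$. Indeed, when $x_p$ arrives, one of these agents still holds a singleton, which costs at most $11$. A recipient who already held a blocking chore or an earlier $x$-chore would have residual cost at least $100$. So there is a permutation $\rho$ of $[r]$ such that $h_j$ receives $x_{\rho(j)}$. Write $B_j=\{a_j,x_{\rho(j)}\}$.

When $h_j$ receives this chore, her residual cost is her cost for $\{a_j\}$. At that time, $r-\rho(j)$ agents $h_\ell$ still hold only $a_\ell$, and EF1 requires $\sigma_{h_j}(j)<\sigma_{h_j}(\ell)$ for each of them. It follows that $\sigma_{h_j}(j)\le\rho(j)$, and hence
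\begin{equation}\label{eq:own}
 \phi_{h_j}(B_j)\ge1/2\qquad\text{for every }j\in[r].
\end{equation}

\paragraph{The last two chores.}
Each $B_\ell$ has weight $110$ and costs at most $111$. An agent with two chores of weight $1000$ would have residual cost at least $1000$. Thus $y_1$ and $y_2$ go to distinct agents $h_j$ and $h_{j'}$. Upon receiving these chores, their residual costs are their costs for $B_j$ and $B_{j'}$, respectively.

By EF1 and \eqref{eq:own}, we have $\phi_{h_j}(B_\ell)\ge\phi_{h_j}(B_j)\ge1/2$ for every $\ell$. This means that $\sigma_{h_j}(\ell)\le\rho(\ell)$ for every $\ell$. Both sides are permutations of $[r]$, so $\sigma_{h_j}=\rho$. In particular, $\rho(1)=1$. Now $\phi_{h_j}(B_1)=1/2$ and $\phi_{h_j}(B_\ell)=1$ for $\ell\ne1$, so EF1 forces $j=1$.

When $y_2$ arrives, every agent $h_\ell$ with $\ell\ne1$ still holds $B_\ell$. The same argument gives $\sigma_{h_{j'}}(\ell)\le\rho(\ell)$ for all $\ell\ne1$. This also holds for $\ell=1$, as $\sigma_{h_{j'}}(1)=1$. Hence $\sigma_{h_{j'}}=\rho=\sigma_{h_j}$, although $h_j\ne h_{j'}$. This contradicts the choice of the permutations.

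\subsection{Submodular and Supermodular Costs}

Let $\rk_i(S)$ be the number of distinct values of $d_i$ that are smaller than $d_i(S)$. Fix an integer $H\ge\max\{2,\alpha\}$, and define
\[
 d_i^+(S)=H^{\rk_i(S)}-1,\qquad d_i^-(S)=1-2^{-\rk_i(S)}.
\]
Both functions vanish on the empty set and order the sets exactly as $d_i$ does. EF1 depends only on this order, so neither new instance has a TEF1 allocation. Moreover, $d_i(S)>d_i(T)$ implies
\[
 d_i^+(S)\ge H^{\rk_i(T)+1}-1>H\,d_i^+(T)\ge\alpha\,d_i^+(T).
\]
Every violation of EF1 under $d^+$ is therefore a violation by a factor greater than $\alpha$, and no $\alpha$-TEF1 allocation exists for these costs.

It remains to check the marginal costs. Let $S\subsetneq T$ and $c\notin T$, and write $S'=S\cup\{c\}$ and $T'=T\cup\{c\}$. Since $\rk_i$ is strictly increasing under inclusion and $H\ge2$,
\begin{align*}
 d_i^+(T')-d_i^+(T)&\ge H^{\rk_i(T')-1}\ge H^{\rk_i(S')}\ge d_i^+(S')-d_i^+(S),\\
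 d_i^-(S')-d_i^-(S)&\ge2^{-\rk_i(S)-1}\ge2^{-\rk_i(T)}\ge d_i^-(T')-d_i^-(T).
\end{align*}
Thus $d_i^+$ is supermodular and $d_i^-$ is submodular. This completes the proof of Theorem~\ref{thm:monotone}.\qed

\end{document}
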